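\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[Epidemic phase transitions: a short proof]{A Short Proof of the Epidemic Phase Transitions in the Zero-Range Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

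\begin{abstract}
An infection is carried by a stationary zero-range process on $\Z^d$. It is transmitted at once between particles on the same site, and isolated particles heal at rate $\delta$. Baldasso, Hil\'ario and Ornelas showed that it dies out at low density, survives at high density even when $\delta=\infty$, and survives at any density when $\delta$ is small. We give a short proof of all three statements in every dimension. One decoupling inequality, obtained by path coupling, and one recursion serve both phases. Survival then follows by bending a line around the defects and steering a single infection path along it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Kesten and Sidoravicius~\cite{KS05,KS06} studied infections in a population of independent random walks, and found a transition between extinction and survival when the individuals can heal. Baldasso, Hil\'ario and Ornelas~\cite{BHO} recently established such a transition for an interacting population, the zero-range process. The purpose of this paper is to prove their theorems by a much shorter argument.

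Fix $d\ge1$ and a function $g:\N_0\to\R_+$ with $g(0)=0$ and
\begin{equation}\label{eq:g}
0<\Gamma_-\le g(n)-g(n-1)\le\Gamma_+,\qquad n\ge1 .
\end{equation}
A site of $\Z^d$ holding $n$ particles sends one of them to a uniformly chosen neighbor at rate $g(n)$. The system starts from its invariant product measure $\mu_\rho$ of density $\rho>0$. Initially the infected particles are those at the origin. A particle becomes infected as soon as it shares a site with an infected one, and an infected particle that is alone heals at rate $\delta\in[0,\infty]$. The infection \emph{survives} if some particle is infected at every time, and \emph{dies out} otherwise.

The next five statements are Theorems 1.1--1.5 of~\cite{BHO}. The first two describe the extreme densities.

\begin{theorem}\label{thm:low}
For every $\delta>0$ there is $\bar\rho>0$ such that the infection dies out almost surely whenever $\rho\le\bar\rho$.
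\end{theorem}

\begin{theorem}\label{thm:high}
There is $\rho_\star<\infty$ such that the infection survives with positive probability whenever $\rho\ge\rho_\star$ and $\delta\in[0,\infty]$.
\end{theorem}

The survival probability is non-decreasing in $\rho$ and non-increasing in $\delta$ (Section~\ref{sec:infection}). The two theorems therefore give a critical density.

\begin{theorem}\label{thm:rhoc}
For every $\delta\in(0,\infty]$ there is $\rho_c(\delta)\in(0,\infty)$ such that the survival probability is zero for $\rho<\rho_c(\delta)$ and positive for $\rho>\rho_c(\delta)$.
\end{theorem}

Slow healing compensates for any low density.

\begin{theorem}\label{thm:slow}
For every $\rho>0$ there is $\delta_\star>0$ such that the infection survives with positive probability whenever $\delta\le\delta_\star$.
\end{theorem}

If $\rho<\rho_c(\infty-):=\sup_{\delta<\infty}\rho_c(\delta)$, then the infection dies out for some finite $\delta$. Theorem~\ref{thm:slow} and monotonicity thus give a critical healing rate.

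\begin{theorem}\label{thm:deltac}
For every $\rho\in(0,\rho_c(\infty-))$ there is $\delta_c(\rho)\in(0,\infty)$ such that the survival probability is positive for $\delta<\delta_c(\rho)$ and zero for $\delta>\delta_c(\rho)$.
\end{theorem}

Our main tool is a decoupling inequality that makes no distinction between separation in space and in time. Write $|\cdot|$ for the supremum norm, in space or in space-time, and set
\[
B(r)=\{x\in\Z^d:|x|\le r\},\qquad Q(r)=B(r)\times[-r,r],\qquad a=\tfrac1{20}.
\]
Let $\P_\rho$ be the law of the stationary process $\eta$ together with the Poisson marks that drive the jumps and the healings (Section~\ref{sec:zrp}). An \emph{event in a box} is one determined by the occupation numbers and the marks in that box. It is \emph{increasing} (\emph{decreasing}) if, for fixed marks, it persists when the occupation numbers are raised (lowered). We write $O(R^{-\infty})$ for a quantity that is $O(R^{-n})$ for every $n$.

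\begin{theorem}[Decoupling]\label{thm:dec}
Let $R\ge1$, let $z_1,z_2\in\Z^{d+1}$ satisfy $|z_1-z_2|\ge9R$, and let $A_i$ be an event in $z_i+Q(2R)$. Let $\rho,\rho'\in(0,2R^a]$. Suppose that both events are increasing and $\rho'\ge\rho+R^{-a}$, or that both are decreasing and $\rho'\le\rho-R^{-a}$. Then
\[
\P_\rho(A_1\cap A_2)\le\P_{\rho'}(A_1)\,\P_{\rho'}(A_2)+O(R^{-\infty}),
\]
with constants that depend only on $d$ and $\Gamma_\pm$.
\end{theorem}

This replaces the two auxiliary decoupling theorems of~\cite{BHO}, whose explicit error terms we neither need nor reprove. No result of~\cite{BHO} is used. We quote only the existence and stationarity of the zero-range process, and textbook facts on random walks.

\subsection{Motivation and background}

To our knowledge, the proof in~\cite{BHO} is the only earlier one. It derives a horizontal and a vertical decoupling from two different graphical constructions. It then runs two renormalizations: one on half-crossings for extinction, written out for $d=1$, and one on connections between most sub-interfaces of a block for survival. The base-scale estimates use a cluster decomposition, path counting, continuous-time occupation bounds, and a two-stage seeding lemma based on Donsker's theorem. Gracar~\cite{Gracar} uses a similar extinction scheme for Brownian particles. For independent walks, Theorem~\ref{thm:high} is due to Baldasso and Stauffer~\cite{BS}.

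We keep the general plan of~\cite{BHO}: decouple, renormalize, and check a base scale. We also take from that paper the variance bound behind Lemma~\ref{lem:laplace}, the way finitely many particles are healed in Lemma~\ref{lem:trigger}, and the use of crowding to suppress healing.

The other ingredients have precedents too. Decoupling by a small change of density goes back to Sznitman~\cite{Sznitman}. Repeatedly matching particles within cubes is the method of Baldasso and Teixeira~\cite{BT18,BT20}, who follow Benjamini and Stauffer~\cite{BenS}. We replace their specially built coupling by path coupling~\cite{BD}, which Hermon and Salez~\cite{HS} applied to mean-field zero-range processes. Hierarchies of separated pairs of defects appear in~\cite{Gacs01,DRS,Sznitman}, and G\'acs~\cite{Gacs04} bypasses defects scale by scale at a summable cost in slope. Lipschitz surfaces of good cells~\cite{DDGHS} were applied to infections by Gracar and Stauffer~\cite{GS}. The drift that an infection gains when two particles meet is used in~\cite{KS05,BT20}.

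\subsection{Sketch of the proofs}

Under the usual graphical construction, an extra particle performs a time-changed simple random walk. Two configurations that differ by the position of one particle therefore merge with a probability that is polynomial in the displacement. The triangle inequality extends this to arbitrary configurations. As a result, inside a box the process is dominated by a slightly denser one built from local, independent randomness. This gives Theorem~\ref{thm:dec}.

Given an unlikely monotone local event, call a point $0$-bad if the event occurs there, and $(k+1)$-bad if two well-separated $k$-bad points lie nearby. One recursion shows that $k$-bad points are rare. It is applied to two events.

\emph{Immunity.} The event is that the infection travels a distance $L$. A long infection path then makes its starting point $k$-bad. At low density the event is unlikely, because only a bounded number of particles are within reach.

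\emph{Contagion.} The event is that the infection cannot be steered across a box. A one-line formula turns a curve avoiding the $(k+1)$-bad points into a slightly steeper curve avoiding the $k$-bad points. For the steering, we note that the marks with $u\le g(1)$ form coalescing simple random walks, each of which stays on occupied sites once it reaches one. We follow one of them, and take a step of our choice when another one runs into it.

\subsection*{About constants}
The letters $c,C$ denote positive constants that may change from line to line. These, and the constants in $O(\cdot)$, depend only on $d$ and $\Gamma_\pm$ unless we say otherwise. We put $\Gamma=\Gamma_+/\Gamma_-$ and $K=7(d+1)$.

\section{The zero-range and the infection processes}\label{sec:zrp}

\subsection{Graphical representation and invariant measures}

Attach to each site an independent Poisson process of \emph{jump marks} $(t,u,e)\in\R\times(0,\infty)\times\{\pm e_1,\dots,\pm e_d\}$, with intensity $dt\,du$ times the uniform law on directions. A mark $(t,u,e)$ at $x$ is \emph{active} for a process $\xi$ if $u\le g(\xi_{t-}(x))$. It then moves a particle from $x$ to $x+e$. This defines $(\xi_t)_{t\ge0}$ for every finite configuration $\xi_0$. All our processes use the same marks. A path \emph{follows} a mark $(t,u,e)$ at $x$ if it jumps from $x$ to $x+e$ at time $t$.

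A \emph{walk} is an adapted nearest-neighbor process that jumps in each direction at rate $r_t/2d$, for some predictable $r_t\in[\Gamma_-,\Gamma_+]$.

\begin{lemma}[Second-class particles]\label{lem:second}
Let $\xi_0$ be finite. The process started from $\xi_0+\one_x$ equals $\xi_t+\one_{X_t}$, where $X$ is a walk started at $x$. The walks $X,Y$ obtained from two sites never jump simultaneously before they meet, and they coincide afterwards.
\end{lemma}

\begin{proof}
Let $X$ follow the marks at its position with $g(n)<u\le g(n+1)$, where $n=\xi_{t-}(X_{t-})$. These are the only marks that are active for one process and not for the other. By~\eqref{eq:g}, $X$ is a walk. At distinct sites $X$ and $Y$ use distinct marks, and at the same site they use the same marks.
\end{proof}

In particular the dynamics preserves the order of configurations. The process from an infinite configuration is the increasing limit of the processes from its finite restrictions.

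Under $\mu_\rho$ the sites are independent, and each holds $n$ particles with probability proportional to $\phi^n/(g(1)\cdots g(n))$, where $\phi$ is chosen to give mean $\rho$. For $\eta_0\sim\mu_\rho$, the above limit is the zero-range process and $\mu_\rho$ is invariant for it~\cite{Andjel,AAJ}. By stationarity we may let $\eta$ run for all $t\in\R$, with $\eta_t$ independent of the marks after time $t$. The measures $\mu_\rho$ are stochastically increasing in $\rho$, since their marginals have monotone likelihood ratios.

\subsection{Healing marks and genealogical paths}\label{sec:infection}

Each site also carries an independent Poisson process of \emph{healing marks} of rate $\delta$. When $\delta=\infty$, every space-time point is a healing mark.

\begin{definition}[Genealogical path]
A c\`adl\`ag path $\gamma$ in $\Z^d$, defined on a compact time interval, is \emph{genealogical} if it jumps only by following active marks, $\eta_t(\gamma(t))\ge1$ for all $t$, and $\eta_t(\gamma(t))\ge2$ whenever $(\gamma(t),t)$ is a healing mark.
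\end{definition}

As in~\cite{BHO}, the infection is alive at time $T$ exactly when there is a genealogical path on $[0,T]$ with $\gamma(0)=0$. A genealogical path remains so if $\eta$ is raised or healing marks are deleted. Hence the survival probability is monotone in $\rho$ and in $\delta$.

\subsection{Bounds for the zero-range process}

The next two lemmas are routine and are proved in Appendix~\ref{sec:app}.

\begin{lemma}[Laplace transform]\label{lem:laplace}
If $N$ is the number of particles that $\mu_\rho$ places in a finite set and $\nu=\E N$, then
\[
\E e^{\lambda(N-\nu)}\le\exp\{\Gamma\nu(e^\lambda-1-\lambda)\},\qquad\lambda\in\R .
\]
For $|\lambda|\le1$ the right-hand side is at most $e^{\Gamma\nu\lambda^2}$.
\end{lemma}

\begin{lemma}[Displacement and meeting]\label{lem:walk}
Conditionally on the past at time $0$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every walk satisfies $\P(\max_{s\le t}|X_s-X_0|\ge r)\le Ce^{-r/\sqrt t}$ for $t\ge1$ and $r\ge0$.
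\item Let $\ell\ge1$. Two walks that start within distance $\ell$, and never jump simultaneously before meeting, meet by time $\ell^2$ with probability at least $c_1\ell^{-d}$, where $c_1=c_1(d,\Gamma_-)\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Finite speed]\label{lem:speed}
Let $\xi_0,\xi_0'$ be independent of the marks after time $0$. For $\Lambda\subset\Z^d$ and $t\ge1$,
\[
\P\big(\xi\not\le\xi'\text{ on }\Lambda\times[0,t]\big)\le C\sum_x\E\big(\xi_0(x)-\xi_0'(x)\big)^+e^{-\dist(x,\Lambda)/\sqrt t}.
\]
\end{lemma}

\begin{proof}
For finite configurations, add the particles of $(\xi_0-\xi_0')^+$ to $\xi_0\wedge\xi_0'$ one at a time. Each gives a walk by Lemma~\ref{lem:second}. If none of these walks visits $\Lambda$ by time $t$, then $\xi\le\xi'$ there. Now apply Lemma~\ref{lem:walk}(a) and a union bound. In general, restrict both configurations to $B(n)$ and let $n\to\infty$.
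\end{proof}

In particular, on any bounded space-time set $\eta$ almost surely agrees with its finite approximations for large $n$. It therefore obeys the same graphical rule.

\section{Decoupling}\label{sec:dec}

\subsection{Path coupling}

\begin{lemma}[Domination]\label{lem:dom}
Let $R\ge1$ and $0<\rho<\rho'\le2R^a$, with $\varepsilon:=\rho'-\rho\ge R^{-a}$. Start $\eta$ and $\eta'$ at time $0$ from independent samples of $\mu_\rho$ and $\mu_{\rho'}$. Then there is a deterministic $t\in[0,R]$ such that $\E(\eta_t(0)-\eta_t'(0))^+=O(R^{-\infty})$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor R^{1/(d+3)}\rfloor$ and $q=c_1\ell^{-d}$. Tile $\Z^d$ by cubes $b$ of side $\ell$, and write $\xi(b)$ for the number of particles in $b$. For finite configurations put $D(\xi,\xi')=\sum_x(\xi(x)-\xi'(x))^+$. We claim that
\begin{equation}\label{eq:contract}
\E D(\xi_{\ell^2},\xi'_{\ell^2})\le(1-q)D(\xi_0,\xi_0')+q\sum_b\big(\xi_0(b)-\xi_0'(b)\big)^+ .
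\end{equation}
Transform $\xi_0$ into $\xi_0'$ one particle at a time. While some cube contains a site in excess and a site in deficit, move a particle from the first to the second. Next delete the remaining excess, which takes $\sum_b(\xi_0(b)-\xi_0'(b))^+$ deletions. Finally add the missing particles. The moves and deletions together number $D(\xi_0,\xi_0')$.

Run all the intermediate configurations for time $\ell^2$. Since $D$ satisfies the triangle inequality, it suffices to sum $D$ over consecutive ones. By Lemma~\ref{lem:second}, an addition contributes $0$, a deletion contributes $1$, and a move contributes $\one\{X_{\ell^2}\ne Y_{\ell^2}\}$. The last quantity has mean at most $1-q$ by Lemma~\ref{lem:walk}(b). This proves~\eqref{eq:contract}.

Let $u(t)=\E(\eta_t(0)-\eta_t'(0))^+$. Apply~\eqref{eq:contract} to the restrictions of $\eta_t$ and $\eta_t'$ to a large cube $\Lambda$ made of whole tiles. Restoring the other particles of $\eta'$ only decreases the excess. The other particles of $\eta$, restored one at a time, are walks. By Lemma~\ref{lem:walk}(a), the expected number of them in $\Lambda$ at time $t+\ell^2$ is $o(|\Lambda|)$. Divide by $|\Lambda|$, use translation invariance, and let $\Lambda\uparrow\Z^d$ to get
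\begin{equation}\label{eq:u}
u(t+\ell^2)\le(1-q)u(t)+q\,\ell^{-d}\,\E\big(\eta_t(b)-\eta_t'(b)\big)^+ .
\end{equation}

The last expectation can be bounded from the two marginals, which are stationary. Put $m=\ell^d(\rho+\rho')/2$ and $\lambda=\varepsilon/(4\Gamma\rho')\le1$. By $x^+\le e^{\lambda x}/\lambda$ and Lemma~\ref{lem:laplace},
\[
\E(\eta_t(b)-m)^++\E(m-\eta_t'(b))^+\le\frac2\lambda\exp\Big\{-\frac{\ell^d\varepsilon^2}{16\Gamma\rho'}\Big\}=:\kappa .
\]
Here $\ell^d\ge cR^{1/4}$, $\varepsilon^2/\rho'\ge R^{-3a}/2$ and $\lambda\ge cR^{-2a}$. Since $3a<1/4$, we have $\kappa=O(R^{-\infty})$. Iterating~\eqref{eq:u} $\ell^{d+1}$ times gives $u(\ell^{d+3})\le\rho e^{-c_1\ell}+\kappa=O(R^{-\infty})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}

Consider $A_1$, and translate so that $z_1=0$. At time $-3R$ take a fresh sample of $\mu_{\rho'}$. Let $\eta'$ be the process started from this sample, and $\xi$ the process started from its restriction to $B(3R)$. Each of the following fails with probability $O(R^{-\infty})$.
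\begin{enumerate}[label=(\roman*)]
\item On $Q(2R)$ we have $\eta\le\eta'$ in the increasing case, and $\eta'\le\eta$ in the decreasing case.
\item On $Q(2R)$ we have $\xi=\eta'$.
\item No particle of $\xi$ leaves $B(4R)$ by time $2R$.
\end{enumerate}
For (i), Lemma~\ref{lem:dom} gives a time in $[-3R,-2R]$ at which the expected excess per site is $O(R^{-\infty})$, and we apply Lemma~\ref{lem:speed} from that time on. For (ii) and (iii), apply Lemma~\ref{lem:speed} to the pairs $(\eta',\xi)$ and $(\xi,0)$. In both cases a walk has to travel a distance at least $R$ in time $5R$.

Let $A_1^*$ be the event that (iii) holds and $A_1$ occurs for $\xi$. Then
\[
\P(A_1\setminus A_1^*)=O(R^{-\infty}),\qquad\P(A_1^*)\le\P_{\rho'}(A_1)+O(R^{-\infty}).
\]
Moreover, $A_1^*$ is determined by the fresh sample and the marks in $z_1+Q(4R)$. Define $A_2^*$ in the same way from another fresh sample. The boxes $z_i+Q(4R)$ are disjoint, so $A_1^*$ and $A_2^*$ are independent. The theorem follows.\qed

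\section{Multi-scale estimate}\label{sec:multi}

From now on $L$ is a large integer, $L_0=L$, and $L_{k+1}=L_k^{3/2}$.

\begin{definition}[Bad points]
Let $A$ be an event in $Q(2L)$. A point $z\in\Z^{d+1}$ is \emph{$0$-bad} if the translate of $A$ by $z$ occurs. It is \emph{$(k+1)$-bad} if $z+Q(L_{k+1})$ contains two $k$-bad points at distance at least $9L_k$ from each other.
\end{definition}

\begin{proposition}[Bad points are rare]\label{prop:rare}
There is $L_*=L_*(d,\Gamma_\pm)$ such that the following holds for $L\ge L_*$ and $0<\rho\le L^a$. Let $A$ be increasing and $\rho_0=\rho+2L^{-a}$, or let $A$ be decreasing and $\rho_0=\rho-2L^{-a}>0$. If $\P_{\rho_0}(A)\le L^{-K}$, then
\[
\P_\rho(0\text{ is $k$-bad})\le L_k^{-K}\qquad\text{for all }k\ge0 .
\]
\end{proposition}

\begin{proof}
By induction, $\{0\text{ is $k$-bad}\}$ is an event in $Q(2L_k)$ with the same monotonicity as $A$. Obtain $\rho_{k+1}$ by moving $\rho_k$ a distance $L_k^{-a}$ towards $\rho$. Since $\sum_kL_k^{-a}\le2L^{-a}$, the sequence never passes $\rho$. It therefore suffices to prove that $p_k:=\P_{\rho_k}(0\text{ is $k$-bad})\le L_k^{-K}$.

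This holds for $k=0$. If it holds for $k$, a union bound over pairs of points and Theorem~\ref{thm:dec} with $R=L_k$ give
\[
p_{k+1}\le(3L_{k+1})^{2(d+1)}\big(p_k^2+O(L_k^{-\infty})\big)\le CL_k^{3(d+1)-2K}\le L_k^{-3K/2}=L_{k+1}^{-K}.
\]
The last inequality holds for large $L_*$ because $K/2>3(d+1)$.
\end{proof}

\section{Immunity regime}\label{sec:imm}

A path \emph{has reach $r$} if its graph contains a point at space-time distance at least $r$ from its starting point. Let $\cC$ be the event that some genealogical path starting in $\{0\}\times[0,1]$ has reach $L$. Stopping the path when it first reaches that distance shows that $\cC$ is an increasing event in $Q(2L)$.

\subsection{The triggering estimate}

\begin{lemma}[Local extinction]\label{lem:trigger}
Fix $\delta\in(0,\infty)$. Then $\P_{3L^{-a}}(\cC)\le L^{-K}$ for all large $L$.
\end{lemma}

\begin{proof}
Fix an integer $m>2K/a$. In this proof constants may also depend on $\delta$. Put $r=L^{a/(2d)}$ and $t=\sqrt r$, and let $\xi$ be the process started from the restriction of $\eta_0$ to $B(2r)$. Its number of particles $N$ has mean $\nu\le CL^{-a/2}$. Lemma~\ref{lem:laplace} with $e^\lambda=1/\nu$ gives
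\[
\P(N>m)\le e^\Gamma\nu^m=o(L^{-K}).
\]

Suppose that $N\le m$, so that $\xi$ jumps at total rate at most $\Gamma_+m$. Except with probability $O(L^{-\infty})$, it makes fewer than $r$ jumps by time $t$, and by Lemma~\ref{lem:speed} it agrees with $\eta$ on $B(r)\times[0,t]$. Up to time $t$, a genealogical path starting in $\{0\}\times[0,1]$ then uses only jumps of $\xi$ and stays in $B(r)$. So $\cC$ forces $\xi$ to have a genealogical path on $[1,t]$.

Starting from any configuration of at most $m$ particles, consider the following scenario. While some site holds two or more particles, one of them jumps by $e_1$. These jumps never empty a site, and at most $m$ sites can be occupied, so each particle jumps fewer than $m$ times. Once all particles are alone, each receives a healing mark before any further jump. No genealogical path lasts through this scenario.

The scenario prescribes at most $m^2+m$ successive events. Each has rate at least $\min(\Gamma_-/2d,\delta)$, while the total rate of jumps and healing marks at occupied sites is at most $m(\Gamma_++\delta)$. It is therefore completed within unit time with probability at least $c$. By the Markov property, $\xi$ has a genealogical path on $[1,t]$ with probability at most $(1-c)^{\lfloor t\rfloor-1}=O(L^{-\infty})$.
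\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

We may assume that $\delta<\infty$. Define bad points from $A=\cC$. We claim that, for large $L$, if a genealogical path starting at $(x,t)$ has reach $L_k$, then $z=(x,\lfloor t\rfloor)$ is $k$-bad.

For $k=0$ this is the definition. Suppose that it holds for $k$, and let the path have reach $L_{k+1}$. Then $z$ is $k$-bad. Let $(y,s)$ be the first point of the path at distance at least $10L_k$ from $(x,t)$. That distance is at most $10L_k+1$, so the rest of the path has reach $L_k$, and $z'=(y,\lfloor s\rfloor)$ is $k$-bad. Since $9L_k\le|z-z'|\le L_{k+1}$, the point $z$ is $(k+1)$-bad. This proves the claim.

Take $L$ large and $\bar\rho=L^{-a}$. On survival the origin is $k$-bad for every $k$. By Lemma~\ref{lem:trigger} and Proposition~\ref{prop:rare}, the survival probability at density $\bar\rho$ is at most $L_k^{-K}$ for every $k$, so it is zero. Monotonicity covers $\rho<\bar\rho$.\qed

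\section{Contagion regime}\label{sec:con}

Call a jump mark \emph{low} if $u\le g(1)$.

\begin{definition}[Guided path]
A c\`adl\`ag path is \emph{guided} if it follows every low mark at its position, and its other jumps follow active marks.
\end{definition}

A guided path remains guided when $\eta$ is raised. Also,
\begin{equation}\label{eq:occ}
\text{once a guided path is on an occupied site, it is always on one.}
\end{equation}
Indeed, a mark that it follows from an occupied site is active, so a particle jumps with it. An active mark that it ignores has $u>g(1)$, so a particle stays behind.

Put $W=L^{2/3}$ and define two events in $Q(2L)$.
\begin{itemize}
\item $\cG$: for all $x,y\in B(W)$ there is a guided path $\gamma:[0,L]\to B(2W)$ with $\gamma(0)=x$ and $|\gamma(L)-y|\le W$.
\item $\cH$: some healing mark $(x,t)\in B(2W)\times[0,L]$ has $\eta_t(x)\le1$.
\end{itemize}
In this section bad points are defined from the decreasing event $A=\cG^c\cup\cH$. Off $A$, the paths provided by $\cG$ are genealogical whenever they start on an occupied site.

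\subsection{Detours around bad points}

For $f:\{0,\dots,T\}\to\R$ put $z_f(t)=(\lfloor f(t)\rfloor e_1,t)$. Call $f$ \emph{$k$-safe} if no $z_f(t)$ is $k$-bad.

\begin{lemma}[Detour]\label{lem:detour}
Let $L$ be large, and let $f$ be $1$-Lipschitz and $(k+1)$-safe. Put $w=L_{k+1}/3$ and $J=\{t:z_f(t)\text{ is $k$-bad}\}$, with $\dist(t,\emptyset)=\infty$. Then
\[
h(t)=f(t)+30L_k\Big(1-\frac{\dist(t,J)}{w}\Big)^+
\]
is $k$-safe. Its Lipschitz constant exceeds that of $f$ by at most $90L_k^{-1/2}$.
\end{lemma}

\begin{proof}
The second assertion is clear. If $\dist(t,J)\ge w$, then $z_h(t)=z_f(t)$, which is not $k$-bad. Otherwise let $s\in J$ be nearest to $t$. We claim that
\[
9L_k\le|z_h(t)-z_f(s)|\le L_{k+1}.
\]
The upper bound holds because $w+30L_k+1\le L_{k+1}$. The lower bound is clear if $|t-s|\ge9L_k$. If $|t-s|<9L_k\le w/3$, then $h(t)-f(s)\ge20L_k-9L_k$, which gives it too. Since $z_f(s)$ is $k$-bad but not $(k+1)$-bad, $z_h(t)$ cannot be $k$-bad.
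\end{proof}

\begin{proposition}[Finite-size criterion]\label{prop:surv}
Let $L$ be large, depending only on $d$ and $\Gamma_\pm$. Suppose that $2L^{-a}<\rho\le L^a$ and $\P_{\rho-2L^{-a}}(\cG^c\cup\cH)\le L^{-K}$. Then at density $\rho$ the infection survives with probability at least $\mu_\rho(\eta(0)\ge1)-1/L$.
\end{proposition}

\begin{proof}
Let $E$ be the event that, for every $k\ge0$, the box $Q(L_{k+1})$ contains no $k$-bad point. By Proposition~\ref{prop:rare},
\[
\P_\rho(E^c)\le\sum_k(3L_{k+1})^{d+1}L_k^{-K}\le1/L .
\]
We show that the infection survives on $E\cap\{\eta_0(0)\ge1\}$.

Fix $n$ and put $T=\lfloor L_{n+1}\rfloor$. On $E$, the function $f_n\equiv0$ on $\{0,\dots,T\}$ is $n$-safe. Lemma~\ref{lem:detour} produces $f_{n-1},\dots,f_0$ in turn, with $f_k$ being $k$-safe. All their Lipschitz constants are at most $\sum_k90L_k^{-1/2}\le100L^{-1/2}\le1$.

These functions all vanish at $0$. Indeed, if $f_{k+1}(0)=0$, then its points $z_{f_{k+1}}(t)$ with $t\le w$ lie in $Q(L_{k+1})$ and are not $k$-bad. Hence $\dist(0,J)\ge w$ and $f_k(0)=0$.

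Put $x_j=\lfloor f_0(jL)\rfloor e_1$ for $jL\le T$. Then $x_0=0$, no point $(x_j,jL)$ is $0$-bad, and $|x_{j+1}-x_j|\le100\sqrt L+1\le W$. So every occupied site of $x_j+B(W)$ at time $jL$ is joined by a genealogical path to a site of $x_{j+1}+B(W)$ at time $(j+1)L$, and that site is occupied. Concatenating these paths from the origin shows that the infection is alive at time $T-L$. Since $n$ is arbitrary, it survives.
\end{proof}

\subsection{The steering lemma}

\begin{lemma}[Steering]\label{lem:steer}
For each fixed $\rho>0$, $\P_\rho(\cG^c)=O(L^{-\infty})$, with constants that may depend on $\rho$.
\end{lemma}

\begin{proof}
By a union bound we may fix $x,y\in B(W)$. Choose a nearest-neighbor route from $x$ to $y$ inside $B(W)$, with $n\le2dW$ steps $v_1,\dots,v_n$. Let $\gamma$ start at $x$ and follow all low marks. In addition, after $j<n$ \emph{extra steps}, let it follow the first active mark at its position that is not low and has direction $v_{j+1}$. This is its next extra step. The path $\gamma$ is guided, and
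\[
\gamma(t)=(\text{a point of the route})+S_t,
\]
where $S_t$ is the sum of the steps taken at low marks. The process $S$ is a walk of rate $g(1)$. It suffices to show that $\max_{t\le L}|S_t|\le W$ and that all $n$ extra steps are made by time $L$.

Put $\ell=\lfloor L^{1/(6d+12)}\rfloor$, and divide $[0,L]$ into $M=\lfloor L/(\ell^2+1)\rfloor$ periods of length $\ell^2+1$ and a remainder. Call a period \emph{ready} if, at its start, the route is unfinished and some occupied site $x'\ne\gamma$ lies within distance $\ell$ of $\gamma$. Call it \emph{successful} if during it $\gamma$ makes an extra step, or is on an occupied site for the first time.

We claim that a ready period is successful with conditional probability at least $c\ell^{-d}$. Let $X$ and $Y$ start from the position of $\gamma$ and from $x'$, and follow low marks only. By Lemma~\ref{lem:walk}(b) they meet within time $\ell^2$ with probability at least $c_1\ell^{-d}$. Suppose that they do, and that $\gamma$ has made no extra step in the meantime, so that $\gamma=X$. By~\eqref{eq:occ}, $Y$ is always on an occupied site.
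\begin{itemize}
\item If $\gamma$ began the period on an empty site, it has now reached an occupied one, and the period is successful.
\item Otherwise $X$ is also always on an occupied site. At the meeting a particle jumps onto an occupied site, which then holds at least two particles. It keeps at least two until its next mark with $u\le g(2)$. With probability at least $c$, that mark comes within unit time, has $u>g(1)$, and points in the required direction. Then $\gamma$ makes an extra step by that time.
\end{itemize}
This proves the claim.

Consequently, the number of periods that are successful or not ready dominates a binomial variable with parameters $M$ and $c\ell^{-d}$. Its mean is at least $cL^{5/6}$, whereas $n\le2dL^{2/3}$. Each of the following therefore fails with probability $O(L^{-\infty})$.
\begin{enumerate}[label=(\roman*)]
\item More than $n$ periods are successful or not ready, by Chernoff's bound.
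\item $\max_{t\le L}|S_t|\le W$, by Lemma~\ref{lem:walk}(a).
\item At the start of each period, every site of $B(2W)$ has another site within distance $\ell$ that is occupied. By stationarity, this fails with probability at most $L\,|B(2W)|\,\mu_\rho(\eta(0)=0)^\ell$.
\end{enumerate}
Suppose that all three hold and that the route is unfinished at time $L$. By (ii) and (iii), every period is ready. At most $n-1$ periods contain an extra step, and at most one is successful for the other reason. This contradicts (i).
\end{proof}

\subsection{Contagion at high densities}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
It suffices to treat $\delta=\infty$ and one density. Take $\rho=L^a$ and $\rho_0=\rho-2L^{-a}\ge L^a/2\ge1$. By monotonicity and Lemma~\ref{lem:steer}, $\P_{\rho_0}(\cG^c)\le\P_1(\cG^c)=O(L^{-\infty})$.

On $\cH$, some site of $B(2W)$ starts with at most one particle, or passes from two particles to one during $[0,L]$. At each site the expected number of such passages is $Lg(2)\mu_{\rho_0}(\eta(0)=2)$. Lemma~\ref{lem:laplace} with $\lambda=-1/(2\Gamma)$ gives $\mu_{\rho_0}(\eta(0)\le2)\le Ce^{-c\rho_0}$. Hence
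\[
\P_{\rho_0}(\cH)\le|B(2W)|\,(1+Lg(2))\,Ce^{-c\rho_0}=O(L^{-\infty}).
\]
For large $L$, Proposition~\ref{prop:surv} applies. The survival probability is then at least $\mu_1(\eta(0)\ge1)-1/L>0$.
\end{proof}

\subsection{Contagion at low healing rates}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Fix $\rho>0$. By Lemma~\ref{lem:steer} we can take $L$ so large that
\[
4L^{-a}\le\rho\le L^a,\qquad\P_{\rho/2}(\cG^c)\le\tfrac12L^{-K},\qquad1/L<\mu_\rho(\eta(0)\ge1).
\]
At any density, $\cH$ has probability at most $\delta L|B(2W)|$. This is at most $\frac12L^{-K}$ for all $\delta$ up to some $\delta_\star>0$. Since $\rho-2L^{-a}\ge\rho/2$, Proposition~\ref{prop:surv} gives survival with positive probability.
\end{proof}

\section{Concluding remarks}

In the last proof $L$ can be taken arbitrarily large. Hence, as $\delta\downarrow0$, the survival probability tends to $\mu_\rho(\eta(0)\ge1)$, which is its value without healing. Likewise, as $\rho\to\infty$ it tends to $1$, uniformly in $\delta\in[0,\infty]$.

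Our argument treats only extreme values of the parameters. It does not address the questions in~\cite[Section 7]{BHO} about the shape of the critical curve, including whether $\rho_c(\infty-)=\rho_c(\infty)$.

\appendix

\section{Deferred proofs}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
By independence it suffices to treat one site. The form of the marginal gives $\E[g(N)F(N)]=\phi\,\E F(N+1)$. Taking $F=1$ gives $\phi=\E g(N)\le\Gamma_+\rho$, and taking $F(n)=n$ gives $\cov(N,g(N))=\phi$. Since $g(n)-\Gamma_-n$ is non-decreasing, $\Gamma_-\var N\le\cov(N,g(N))=\phi$.

Tilting the law by $e^{\lambda N}$ replaces $\phi$ by $\phi e^\lambda$. Thus $\psi(\lambda)=\log\E e^{\lambda(N-\rho)}$ satisfies $\psi''(\lambda)\le\phi e^\lambda/\Gamma_-\le\Gamma\rho e^\lambda$. Integrate twice, using $\psi(0)=\psi'(0)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
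(a) For $|\lambda|\le1$ we have $\cosh\lambda-1\le\lambda^2$. Hence $\exp\{\lambda(X_s-X_0)\cdot e_i-\Gamma_+\lambda^2s\}$ is a supermartingale for each $i$. Apply the maximal inequality with $\lambda=\pm t^{-1/2}$.

(b) Until the meeting, the difference of the two walks jumps in each direction at a common rate $r_t/2d$, with $r_t\ge2\Gamma_-$. Measured in the clock $\int_0^tr_s\,ds$, it is a rate-one simple random walk $Z$, which we continue independently after it hits $0$. The walks thus meet by time $\ell^2$ whenever $Z_{2\Gamma_-\ell^2}=0$. The local central limit theorem~\cite[Chapter 2]{LL} gives $\P(Z_{2\Gamma_-\ell^2}=0)\ge c\ell^{-d}$, uniformly over $\ell\ge1$ and $|Z_0|\le\ell$.
\end{proof}

\end{document}
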